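\documentclass[11pt,a4paper]{amsart}
\title{Shipley's algebraicization theorem in a single step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
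\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}

\begin{document}
\begin{abstract}
For every commutative ring $R$ we construct a single weak symmetric monoidal Quillen equivalence between $HR$-module spectra, in the positive flat model structure, and chain complexes of $R$-modules. In the flat model structure we construct a single weak monoidal Quillen equivalence, and prove that no symmetric one exists. We also obtain single Quillen equivalences for associative algebras, for commutative algebras when $\QQ\subseteq R$, and, for every $R$, between commutative $HR$-algebras and the algebras over an explicit $E_\infty$-operad in chain complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
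Let $R$ be a commutative ring and $HR$ its Eilenberg--Mac\,Lane symmetric spectrum. Shipley's algebraicization theorem~\cite{Shipley07} identifies the homotopy theory of $HR$-modules with that of unbounded chain complexes, compatibly with products. It is the standard means of turning a ring spectrum into a differential graded algebra (DGA). The comparison consists of three Quillen equivalences, with left adjoints
\[\Mod_{HR}\longrightarrow \mathrm{Sp}^\Sigma(\mathrm{s}R\text{-mod})\longleftarrow \mathrm{Sp}^\Sigma(\Ch_R^+)\longrightarrow \Ch_R.\]
Shipley remarks at the end of~\cite[\S 2.1]{Shipley07} that she had not found a single weak monoidal Quillen equivalence between the two ends.

The changes of direction matter, since each requires a cofibrant replacement, and these interact badly with commutativity. Flat model structures~\cite{Shipley04,PS} help to control this. The main theorem of Williamson~\cite{Williamson} is that, for $R=\QQ$, the three adjunctions remain symmetric monoidal Quillen equivalences for the flat model structures.

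We remove both the restriction on $R$ and the intermediate categories. Write $\pf$ for the positive flat model structure, and give $\Ch_R$ the projective model structure.

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring.
\begin{itemize}
\item[(i)] There is a weak symmetric monoidal Quillen equivalence
\[\LL:\Mod_{HR}^{\pf}\rightleftarrows \Ch_R:\HH.\]
\item[(ii)] There is a weak monoidal Quillen equivalence
\[\LL_\cup:\Mod_{HR}^{\fl}\rightleftarrows \Ch_R:\HH_\cup.\]
\end{itemize}
Part \textup{(i)} also holds for the positive stable model structure, and part \textup{(ii)} for the stable model structure.
\end{thm}

Part (ii) supplies the equivalence missing in Shipley's remark. Part (i) gives a zig-zag of symmetric monoidal Quillen equivalences
\[\Mod_{HR}^{\fl}\xleftarrow{\ 1\ }\Mod_{HR}^{\pf}\xrightarrow{\ \LL\ }\Ch_R\]
over every ring, in which one of the two steps is an identity functor. Our second result shows that this zig-zag is as short as possible, and that neither the positivity nor the word `weak' can be dropped from part (i).

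\begin{thm}\label{thm:sharp}
Let $R\neq 0$.
\begin{itemize}
\item[(i)] Every left adjoint functor $\Ch_R\to\Mod_{HR}$ is zero.
\item[(ii)] For the stable and flat model structures, no Quillen equivalence $\Mod_{HR}\rightleftarrows\Ch_R$ has a lax symmetric monoidal right adjoint.
\item[(iii)] For the stable, flat, positive stable and positive flat model structures, no Quillen equivalence $\Mod_{HR}\rightleftarrows\Ch_R$ has a strong symmetric monoidal left adjoint.
\end{itemize}
\end{thm}

Next we turn to algebras, with the model structures right lifted from $\Mod_{HR}^{\pf}$ and $\Ch_R$. The following combines Corollary~\ref{cor:asscom} and Theorem~\ref{thm:einfty}. Its first two parts are instances of a statement about operads, Theorem~\ref{thm:operads}.

\begin{thm}\label{thm:algebras}
There is a single Quillen equivalence between
\begin{itemize}
\item[(i)] $HR$-algebras and DGAs over $R$, for every $R$;
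\item[(ii)] commutative $HR$-algebras and commutative DGAs over $R$, if $\QQ\subseteq R$;
\item[(iii)] commutative $HR$-algebras and $\cE$-algebras in $\Ch_R$, for every $R$, where $\cE$ is the $E_\infty$-operad of Definition~\ref{defn:E}.
\end{itemize}
\end{thm}

Lastly, Section~\ref{sec:modules} treats modules over commutative algebras.

\begin{thm}\label{thm:modules}
Let $A$ be a commutative DGA over $R$ and $B\to\HH A$ a weak equivalence of commutative $HR$-algebras. Then $\HH$ is the right adjoint of a weak symmetric monoidal Quillen equivalence $\Mod_B^{\pf}\rightleftarrows\Mod_A$. If $\QQ\subseteq R$, every cofibrant commutative $HR$-algebra $B$ admits such a map.
\end{thm}

\subsection*{Motivation and related work}
That the homotopy theories above agree is known; the new assertions concern the existence and non-existence of single adjunctions. Their practical value is that the right adjoints are explicit, preserve all weak equivalences, and transport strict algebraic structure with no replacement. For comparison, Shipley~\cite{Shipley07} uses three Quillen equivalences for associative algebras. Richter--Shipley~\cite{RS} use five to pass from commutative $HR$-algebras to $E_\infty$-algebras, and a sixth to reach commutative DGAs over $\QQ$. White--Yau~\cite{WY} and Williamson~\cite{Williamson} reduce the rational case to three, and Williamson uses four for modules over a commutative $H\QQ$-algebra. We know of no shorter multiplicative comparisons in the literature. General results relating symmetric monoidal model categories to $\infty$-categories, such as Arakawa's~\cite{Arakawa}, work up to zig-zags, and Theorem~\ref{thm:sharp} shows that they must.

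The Dold--Kan functor is lax monoidal by way of the cup product on the cochains of simplices, and so is not symmetric. In level $n$ of $\HH C$ we use the $n$th tensor power of these cochains, and concatenate tensors rather than multiply them. This idea has two close precedents. Schwede~\cite{Schwede} compares $S$-modules with positive symmetric spectra using smash powers of a cofibrant $(-1)$-sphere. Petersen~\cite{Petersen} and Richter--Sagave~\cite{RiSa} construct strictly commutative models for the cochains of a space as diagrams indexed by finite sets, in Petersen's case from tensor powers of a resolution. To reach the flat model structure we use the familiar functor $\map(E\Sigma_n,-)$, see~\cite{Shipley04,Williamson}, arranged so as to be lax symmetric monoidal. The operad $\cE$ is a variant of the injection operad studied by Sagave--Schwede~\cite{SaSc}, and we use it much as the linear isometries operad is used in~\cite{EKMM,Schwede}. The variation is made in order to have a strict unit.

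\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background. We build the right adjoints in Section~\ref{sec:functor}, and prove Theorems~\ref{thm:main} and~\ref{thm:sharp} in Sections~\ref{sec:main} and~\ref{sec:sharp}. Sections~\ref{sec:operads} and~\ref{sec:einfty} deal with algebras, and Section~\ref{sec:modules} with modules.

\subsection*{Conventions}
In an adjunction $F:\cC\rightleftarrows\cD:G$ the left adjoint is $F$. Complexes are graded homologically, $Z_0$ denotes cycles of degree zero, and $R[n]$ is $R$ placed in degree $n$. Tensor products of complexes are over $R$, and smash products of $HR$-modules are over $HR$. Operads are symmetric with one colour.

\section{Model categorical preliminaries}\label{sec:prelim}
\subsection{Monoidal Quillen pairs}
Following~\cite[3.6]{SS03}, a Quillen pair $F:\cC\rightleftarrows\cD:G$ between symmetric monoidal model categories is \emph{weak (symmetric) monoidal} if $G$ is lax (symmetric) monoidal and the adjoint maps
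\[F(X\otimes Y)\to FX\otimes FY\quad\text{and}\quad F(c\one)\to\one\]
are weak equivalences. Here $X$ and $Y$ are any cofibrant objects and $c\one\to\one$ is a cofibrant replacement. The next lemma is a variant of the criterion of Schwede--Shipley~\cite[3.17]{SS03}.

\begin{lem}\label{lem:criterion}
Let $F:\cC\rightleftarrows\cD:G$ be a Quillen pair between stable symmetric monoidal model categories whose units are compact generators. Suppose that all objects of $\cD$ are fibrant, that $G$ is lax (symmetric) monoidal, and that its unit map $\eta\colon\one\to G\one$ is a weak equivalence. If
\[[\one,Y]\to[\one,GY],\qquad y\mapsto Gy\circ\eta\]
is bijective for all $Y\in\cD$, then $(F,G)$ is a weak (symmetric) monoidal Quillen equivalence.
\end{lem}
\begin{proof}
The derived functor of $G$ commutes with shifts, so the bijection shows that it detects isomorphisms and preserves sums. By the Yoneda lemma, the bijection also shows that $F(c\one)\to\one$ is a weak equivalence. As $\eta$ is a weak equivalence, the derived unit is then invertible at $\one$. The objects at which it is invertible form a localizing subcategory, so it is invertible everywhere. Hence $(F,G)$ is a Quillen equivalence.

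Fix a cofibrant $Y\in\cC$. The map $F(X\otimes Y)\to FX\otimes FY$ is a transformation between left Quillen functors of $X$, so the same reasoning reduces us to $X=c\one$. In that case its composite with the weak equivalence $F(c\one)\otimes FY\to FY$ is obtained by applying $F$ to $c\one\otimes Y\to Y$, a weak equivalence between cofibrant objects.
\end{proof}

\subsection{Symmetric spectra and flat model structures}
We regard symmetric sequences as functors on finite sets and bijections, and abbreviate $X(\{1,\dots,n\})$ to $X_n$. For pointed simplicial sets their product is
\[(X\odot Y)(I)=\bigvee_{J\subseteq I}X(J)\wedge Y(I\setminus J).\]
Let $\widetilde RS^1$ be the reduced free simplicial $R$-module on $S^1=\Delta^1/\partial\Delta^1$. Then $HR(I)=(\widetilde RS^1)^{\otimes I}$ is a commutative monoid for $\odot$~\cite[1.2.5]{HSS}, and $\Mod_{HR}$ is its category of modules. Limits and colimits of modules are formed levelwise.

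An \emph{$\Omega$-spectrum} has each $X_n$ a Kan complex and each $X_n\to\Omega X_{n+1}$ a weak equivalence. For a \emph{positive $\Omega$-spectrum} this is required only for $n\geq1$. We write $\pi_*X$ for the true homotopy groups, so that $\pi_{j-n}X=\pi_jX_n$ for a (positive) $\Omega$-spectrum and (positive) $n$. As in~\cite{Williamson}, a map of $\Sigma_n$-simplicial sets is a \emph{blended fibration} if it has the right lifting property against the equivariant monomorphisms which are underlying weak equivalences.

\begin{prop}[{\cite[\S\S2--3]{Shipley04}, \cite[\S3 and 4.1]{PS}}]\label{prop:flat}
Let $B$ be a commutative symmetric ring spectrum. The stable, flat, positive stable and positive flat model structures on $\Mod_B$ are right lifted from symmetric spectra. They are combinatorial, stable and symmetric monoidal, with the stable equivalences as weak equivalences and $B$ as a compact generator.
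\begin{itemize}
\item[(i)] The identity is a left Quillen equivalence from each positive structure to its non-positive version, and from the (positive) stable to the (positive) flat structure.
\item[(ii)] A (positive) $\Omega$-spectrum which is blended fibrant in all (positive) levels is (positive) flat fibrant. A map between two such which is a blended fibration in all (positive) levels is a (positive) flat fibration.
\item[(iii)] For every operad $\cQ$ in $\Mod_B$, the positive flat model structure right lifts to the category $\Alg_\cQ$ of $\cQ$-algebras.
\end{itemize}
\end{prop}
The second sentence of (ii) is the general description of fibrations between local objects in a left Bousfield localization~\cite[3.3.16]{Hirschhorn}.

\section{A symmetric monoidal Eilenberg--Mac\,Lane functor}\label{sec:functor}
\subsection{Tensor powers of cochains on simplices}
Let $N^*(\Delta^k)$ be the normalized cochain complex with coefficients in $R$, with $N^q$ in chain degree $-q$.

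\begin{defn}
Let $W$ be the simplicial chain complex with $W_k=N^*(\Delta^k)\otimes R[1]$. For a chain complex $C$ and a finite set $I$, let $\Gamma_IC$ be the simplicial $R$-module
\[[k]\longmapsto Z_0\bigl(C\otimes W_k^{\otimes I}\bigr).\]
\end{defn}

Thus $W_k$ has $N^q(\Delta^k)$ in chain degree $1-q$. We need three properties of $W$.
\begin{itemize}
\item[(W1)] Each $W_k$ is a bounded complex of finitely generated free modules. We have $W_0=R[1]$, with generator $u$, and all simplicial operators are quasi-isomorphisms.
\item[(W2)] In each chain degree, the identity of $W$ is $R$-linearly simplicially homotopic to zero. Indeed, $N^q(\Delta^\bullet)$ corresponds under the Dold--Kan equivalence to the contractible complex $R\xrightarrow{1}R$ in degrees $q+1$ and $q$.
\item[(W3)] There is an isomorphism $\widetilde RS^1\cong Z_0W$, since the simplicial module of $1$-cocycles corresponds to $R[1]$. It sends the non-degenerate edge of $S^1$ to the cochain $e\in N^1(\Delta^1)$ with value $1$.
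\end{itemize}
By (W3), concatenation of tensors gives $\Gamma_nC\otimes\widetilde RS^1\to\Gamma_{n+1}C$, and hence a natural map of simplicial modules $\sigma\colon\Gamma_nC\to\Omega\Gamma_{n+1}C$.

\begin{prop}\label{prop:gamma}
Let $n\geq1$.
\begin{itemize}
\item[(i)] There are natural $R$-linear isomorphisms $\pi_j\Gamma_nC\cong H_{j-n}C$ for $j\geq0$. For $j=0$, the vertex $z\otimes u^{\otimes n}$ corresponds to the class of $z$.
\item[(ii)] The functor $\Gamma_n$ preserves limits and takes surjections to Kan fibrations.
\item[(iii)] The map $\sigma\colon\Gamma_nC\to\Omega\Gamma_{n+1}C$ is a weak equivalence.
\end{itemize}
\end{prop}
\begin{proof}
Write $N_j=\bigcap_{i\geq1}\ker d_i$ for normalization in the simplicial direction, with differential $d_0$. It is split off by an integral combination of simplicial operators, so it commutes with all additive functors. Putting $K_j=N_j(W^{\otimes n})$, we get
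\[N_j\Gamma_nC=Z_0(C\otimes K_j).\]
By (W1), $K_j$ is a bounded complex of projectives, $K_0=R[n]$, and the homology of $W^{\otimes n}$ is a constant simplicial object. Therefore $K_j$ is acyclic, and so contractible, for $j\geq1$. In particular every cycle of $C\otimes K_j$ is a boundary for $j\geq1$.

It follows that $N_j\Gamma_n$ preserves surjections for $j\geq1$, which is the criterion for a map of simplicial modules to be a Kan fibration. Limits are preserved by (W1). This proves (ii).

Since $n\geq1$, each chain degree of $W^{\otimes n}$ is a sum of simplicial modules of the form $N^q(\Delta^\bullet)\otimes V$. These are linearly contractible by (W2). So $\cdots\to K_1\to K_0\to0$ is split exact in each chain degree. With $L_0=K_0$ and $L_j=\ker(K_j\to K_{j-1})$, we obtain exact sequences
\[0\to C\otimes L_{j+1}\to C\otimes K_{j+1}\to C\otimes L_j\to0\qquad(j\geq0)\]
with contractible middle term. The image of $Z_0(C\otimes K_{j+1})$ in $Z_0(C\otimes L_j)$ therefore consists exactly of the boundaries. Using the connecting homomorphisms,
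\[\pi_j\Gamma_nC=H_0(C\otimes L_j)\cong H_1(C\otimes L_{j-1})\cong\cdots\cong H_j(C\otimes L_0)\cong H_{j-n}C,\]
which proves (i).

For (iii), first consider $\pi_0$. Let $v\in N^0(\Delta^1)$ take the values $0$ and $1$ on the vertices $0$ and $1$. In $W$ we have $d_0v=u$ and $d_1v=0$, and the differential of $v$ is $e$. For a cycle $z\in C_{-n}$, the map $\sigma$ sends $z\otimes u^{\otimes n}$ to the loop $z\otimes(s_0u)^{\otimes n}\otimes e$. This is the differential of the normalized element $z\otimes(s_0u)^{\otimes n}\otimes v$, whose face $d_0$ is $z\otimes u^{\otimes(n+1)}$. So under (i), $\pi_0\sigma$ is the identity of $H_{-n}C$.

For $j\geq1$, choose an exact sequence $0\to C'\to D\to C\to0$ with $D$ acyclic. By (i) and (ii), both $\Gamma_n$ and $\Omega\Gamma_{n+1}$ take it to a fibre sequence with contractible total space. This identifies $\pi_j\sigma$ for $C$ with $\pi_{j-1}\sigma$ for $C'$, and we conclude by induction.
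\end{proof}

For a chain complex $C$, let $\ul C$ be the constant symmetric sequence with value $C$. Then $\ul R$ is a commutative monoid in symmetric sequences of chain complexes. Its modules are the \emph{$\cI$-complexes}, that is, functors from finite sets and injections to $\Ch_R$, see~\cite[\S9]{RS}. The functor $C\mapsto\ul C$ to $\cI$-complexes is strong symmetric monoidal.

For a symmetric sequence $Y$ of chain complexes put $(\Gamma Y)(I)=\Gamma_I(Y(I))$, pointed at zero, with bijections acting on both $Y(I)$ and $W^{\otimes I}$. The symmetry isomorphisms
\[\bigl(Y(I)\otimes W_k^{\otimes I}\bigr)\otimes\bigl(Y'(J)\otimes W_k^{\otimes J}\bigr)\cong Y(I)\otimes Y'(J)\otimes W_k^{\otimes(I\sqcup J)}\]
and the tensor product of $0$-cycles make $\Gamma$ lax symmetric monoidal. The maps $(Z_0W)^{\otimes I}\to Z_0(W^{\otimes I})$ are equivariant, as elements of degree zero produce no signs. By (W3) they form a map of commutative monoids $HR\to\Gamma\ul R$. Passing to modules and to the coequalizers which define their products, we obtain a lax symmetric monoidal functor
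\[\Gamma\colon\{\cI\text{-complexes}\}\to\Mod_{HR}.\]
The adjoint structure map of $\Gamma Y$ is $\sigma$ followed by the map induced by $Y_n\to Y_{n+1}$. This gives the following.

\begin{cor}\label{cor:omega}
If $Y_n\to Y_{n+1}$ is a quasi-isomorphism for all $n\geq1$, then $\Gamma Y$ is a positive $\Omega$-spectrum, and naturally $\pi_*\Gamma Y\cong H_*Y_1$.
\end{cor}

\subsection{Flat fibrations}
For a non-empty set $T$, let $ET$ be the contractible simplicial set with $k$-simplices $T^{k+1}$. Let $E_I=E(\text{linear orders on }I)$. The symmetric group of $I$ acts freely on $E_I$, and $E_I$ is a point if $|I|\leq1$. For a symmetric sequence $X$ of pointed simplicial sets, put
\[X^E(I)=\map(E_I,X(I)),\]
using unpointed maps and the conjugation action. Restriction of orders gives maps $E_{I\sqcup J}\to E_I\times E_J$ which are strictly coassociative, cocommutative and counital. Hence $(-)^E$ is lax symmetric monoidal, and the inclusion of constant maps $X\to X^E$ is a monoidal transformation. It is a level equivalence as $E_I$ is simplicially contractible. Restricting scalars along $HR\to HR^E$, we view $(-)^E$ as a lax symmetric monoidal endofunctor of $\Mod_{HR}$.

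\begin{lem}\label{lem:E}
Let $p\colon X\to X'$ be a map of $HR$-modules which are (positive) $\Omega$-spectra. If $p$ is a Kan fibration in all (positive) levels, then $p^E$ is a (positive) flat fibration.
\end{lem}
\begin{proof}
Let $i$ be a monomorphism of $\Sigma_n$-simplicial sets which is an underlying weak equivalence. Then $i\times E_n$ is such a map between free $\Sigma_n$-simplicial sets, so it is an acyclic cofibration in the projective model structure. It therefore lifts against every equivariant map which is an underlying Kan fibration. By adjunction, $\map(E_n,-)$ takes underlying Kan fibrations to blended fibrations. Apply this to $p$, $X\to*$ and $X'\to*$, and use Proposition~\ref{prop:flat}(ii).
\end{proof}

\section{The algebraicization theorem in a single step}\label{sec:main}
\begin{defn}
For a chain complex $C$, let $\HH C=(\Gamma\ul C)^E$. Let $\Gamma_\cup C$ be the $HR$-module whose $k$-simplices are the $k$-simplices of $\Gamma\bigl(\ul{C\otimes N^*(\Delta^k)}\bigr)$, and let $\HH_\cup C=(\Gamma_\cup C)^E$. Explicitly,
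\begin{align*}
(\HH C)_n&=\map\bigl(E_n,\,Z_0(C\otimes W_\bullet^{\otimes n})\bigr),\\
(\HH_\cup C)_n&=\map\bigl(E_n,\,Z_0(C\otimes N^*(\Delta^\bullet)\otimes W_\bullet^{\otimes n})\bigr).
\end{align*}
\end{defn}

The functor $\HH$ is a composite of lax symmetric monoidal functors. The cup product makes $C\mapsto C\otimes N^*(\Delta^k)$ lax monoidal, compatibly with the simplicial operators. Since the smash product of $HR$-modules is formed separately in each simplicial degree, $\Gamma_\cup$ and $\HH_\cup$ are lax monoidal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $\HH$ or $\HH_\cup$. It preserves limits, and it preserves $\aleph_1$-filtered colimits because $E_n$ is countable. Both categories are locally presentable, so $G$ has a left adjoint.

By Corollary~\ref{cor:omega}, $\Gamma\ul C$ is a positive $\Omega$-spectrum with homotopy groups $H_*C$. By Proposition~\ref{prop:gamma}(ii), surjections induce Kan fibrations in positive levels. An isomorphism $N^*(\Delta^\bullet)\cong R[-1]\otimes W$ gives
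\[(\Gamma_\cup C)_n\cong\Gamma_{n+1}(C\otimes R[-1])\qquad(n\geq0),\]
compatibly with the structure maps. So $\Gamma_\cup$ has the same properties in all levels, including level zero. In both cases $\pi_*GC\cong H_*C$, so $G$ preserves weak equivalences. By Lemma~\ref{lem:E}, $\HH$ takes surjections to positive flat fibrations and $\HH_\cup$ takes them to flat fibrations. Thus $G$ is right Quillen.

We check the remaining hypotheses of Lemma~\ref{lem:criterion}. For $G=\HH$, level one of $\eta\colon HR\to GR$ is the isomorphism (W3). For $G=\HH_\cup$, level zero of $\eta$ is the isomorphism $R\cong Z_0N^*(\Delta^\bullet)$. In both cases $\eta$ is an isomorphism on $\pi_0$ and all other homotopy groups vanish, so $\eta$ is a weak equivalence. By the Yoneda lemma, the natural map
\[H_0C=[R,C]\to[HR,GC]\cong H_0C\]
is multiplication by the element of $R$ corresponding to $\eta$. This element generates $R\cong\pi_0GR$, so it is a unit. Lemma~\ref{lem:criterion} now gives (i) and (ii). The last sentence of the theorem follows by composing with the identity functors of Proposition~\ref{prop:flat}(i).
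\end{proof}

\section{Obstructions}\label{sec:sharp}
The obstruction behind Theorem~\ref{thm:sharp} is the folklore fact that the interval has no strictly cocommutative chain model. We prove it in the form we need, which assumes neither boundedness nor finiteness.

\begin{lem}\label{lem:interval}
Let $k$ be a field and $\Phi\colon(\mathrm{sSet},\times)\to(\Ch_k,\otimes)$ an oplax symmetric monoidal functor. Suppose that the map $(i_0,i_1)\colon\Phi\Delta^0\oplus\Phi\Delta^0\to\Phi\Delta^1$ given by the two vertices is injective, and that $\Phi\Delta^1\to\Phi\Delta^0$ is a quasi-isomorphism. Then $\Phi\Delta^0$ is acyclic.
\end{lem}
\begin{proof}
The diagonals make $C=\Phi\Delta^0$ and $D=\Phi\Delta^1$ into counital cocommutative differential graded coalgebras. Their graded duals $C^\vee$ and $D^\vee$ are commutative DGAs. The coalgebra maps $i_0$ and $i_1$ are sections of one quasi-isomorphism, so $i_0^\vee$ and $i_1^\vee$ agree on homology.

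The component $D_0\to D_0\otimes D_0$ of the comultiplication makes $D_0$ an ordinary cocommutative coalgebra, with dual algebra $(D^\vee)_0$. Such a coalgebra is the direct sum of its irreducible components~\cite[8.0.5]{Sweedler}. The same applies to the subcoalgebras $i_0C_0$ and $i_1C_0$, so each is the sum of its intersections with the components of $D_0$. A component has a unique simple subcoalgebra, which lies in all its non-zero subcoalgebras. As $i_0C_0\cap i_1C_0=0$, no component meets both.

Let $\epsilon\in(D^\vee)_0$ be the counit on the components meeting $i_0C_0$, and zero on the others. Then $\epsilon^2=\epsilon$, $i_0^\vee\epsilon=1$ and $i_1^\vee\epsilon=0$. Commutativity gives $d\epsilon=2\epsilon\,d\epsilon$. Multiplying by $\epsilon$ gives $\epsilon\,d\epsilon=0$, and hence $d\epsilon=0$. It follows that $1=0$ in $H_*(C^\vee)$, so $C$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
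For (i), let $F$ be a left adjoint and $C$ a chain complex. The diagonal $C\to C\oplus C$ gives a map $FC\to FC\vee FC$ whose composites with both collapse maps are the identity. Every simplex of a wedge is sent to the basepoint by one of the collapse maps. Hence $FC=*$.

For the other parts, let $F\colon\Mod_{HR}\to\Ch_R$ be a left Quillen equivalence. In (ii) let $X=HR$, and in (iii) let $X$ be the free $HR$-module on a vertex in level one. Then $X$ is cofibrant, compact and not contractible, so the same is true of $FX$. Thus $FX$ is homotopy equivalent to a bounded complex of finitely generated projectives, and its lowest non-zero homology module is finitely generated. By Nakayama's lemma there is a residue field $k$ of $R$ for which $V=k\otimes FX$ is not acyclic. Put
\[\Phi K=k\otimes F(HR\wedge K_+).\]
Cofibrations in $\Ch_R$ are degreewise split injective. So the functor $K\mapsto k\otimes F(X\wedge K_+)$ preserves coproducts, monomorphisms and weak equivalences.

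In (ii) this functor is $\Phi$. If the right adjoint of $F$ were lax symmetric monoidal, then $\Phi$ would be oplax symmetric monoidal, and Lemma~\ref{lem:interval} would make $\Phi\Delta^0=V$ acyclic.

In (iii), if $F$ were strong symmetric monoidal, this functor would be $V\otimes_k\Phi(-)$. Tensoring with $V$ detects injections and quasi-isomorphisms, so $\Phi$ would again satisfy the hypotheses of Lemma~\ref{lem:interval}. This contradicts $\Phi\Delta^0\cong k$.
\end{proof}

\section{Extension to algebras over operads}\label{sec:operads}
An operad $\cP$ in $\Ch_R$ is \emph{admissible} if the projective model structure right lifts to $\Alg_\cP$. It is \emph{$\Sigma$-cofibrant} if each $\cP(r)$ is a cofibrant complex of $R[\Sigma_r]$-modules. In this section $\cP$ is admissible, $\Lambda$ is one of the DGAs $R$ and $\cP(1)$, and $\cQ$ is an operad in $\Mod_{HR}$. We write $\cP(C)$ and $\cQ(X)$ for free algebras, and $\cC_\infty$ for the underlying $\infty$-category of a model category $\cC$.

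\subsection{Reduction to free algebras}
For a simplicial object $A_\bullet$ of $\Mod_\Lambda$ or $\Alg_\cP$, let $|A_\bullet|$ be the direct sum totalization of its normalization. This is again a module or an algebra, by the shuffle map. For a simplicial object of $\Mod_{HR}$ or $\Alg_\cQ$, let $|A_\bullet|$ be the levelwise diagonal. This is again a module or an algebra, since these structures are defined separately in each simplicial degree.

In all cases $|-|$ preserves degreewise weak equivalences. For complexes this follows from the skeletal filtration. For spectra it holds because every simplicial object is Reedy cofibrant for the injective stable model structure~\cite[\S5.3]{HSS}. Moreover, an augmentation $A_\bullet\to A_{-1}$ with an extra degeneracy gives a weak equivalence $|A_\bullet|\to A_{-1}$.

The following is well known in many cases. We include a uniform proof, which is the d\'ecalage argument of Rodr\'iguez Gonz\'alez~\cite[5.1]{RG}.

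\begin{lem}\label{lem:realization}
In each of these four categories $\cC$, the object $|A_\bullet|$ is the colimit of $A_\bullet$ in $\cC_\infty$. The forgetful functors $\Alg_\cP\to\Mod_\Lambda$ and $\Alg_\cQ\to\Mod_{HR}$ preserve these colimits.
\end{lem}
\begin{proof}
As $\cC$ is combinatorial, inverting the degreewise weak equivalences of simplicial objects yields $\mathrm{Fun}(\Delta^{\mathrm{op}},\cC_\infty)$~\cite[1.3.4.25]{HA}. Let $LA_\bullet$ be the constant simplicial object on $|A_\bullet|$. Using the ordinal sum, put $(DA)_i=|[j]\mapsto A_{i+1+j}|$. The inclusions of the two summands give natural maps
\[A_\bullet\longleftarrow DA_\bullet\longrightarrow LA_\bullet.\]
The first is a degreewise weak equivalence, by the extra degeneracy in the variable $j$. So we obtain a transformation $\alpha\colon1\to L$ of endofunctors of $\mathrm{Fun}(\Delta^{\mathrm{op}},\cC_\infty)$, which is an equivalence on constant objects. The map $L\alpha$ is also an equivalence: on underlying objects, interchange the two realizations and use the extra degeneracy in the variable $i$.

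By~\cite[5.2.7.4]{HTT}, $\alpha$ exhibits $L$ as the reflection onto the essentially constant diagrams. Since $\Delta^{\mathrm{op}}$ is weakly contractible, the constant diagram functor is fully faithful. Hence $\alpha$ is a colimit cone. The forgetful functors preserve weak equivalences and commute with the construction of $\alpha$.
\end{proof}

Given a set $S$ and integers $n_s\geq1$ for $s\in S$, let $X_S$ be the free $HR$-module on vertices $x_s$ in level $n_s$. We call such modules \emph{positive free}. They are positive stable cofibrant, and have the form $HR\odot V$ with $V(\emptyset)=*$.

\begin{prop}\label{prop:reduction}
Let $G_0\colon\Mod_\Lambda\to\Mod_{HR}^{\pf}$ be a right Quillen equivalence, and let $G\colon\Alg_\cP\to\Alg_\cQ$ be a functor which is $G_0$ on underlying modules. Then $G$ is right Quillen, with left adjoint $F$ say. If the unit $\cQ(X)\to GF\cQ(X)$ is a weak equivalence for all positive free $X$, then $(F,G)$ is a Quillen equivalence.
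\end{prop}
\begin{proof}
The forgetful functors create limits and filtered colimits. So $G$ is an accessible, limit preserving functor between locally presentable categories, and has a left adjoint. Like $G_0$, it preserves fibrations, and it preserves and detects weak equivalences. It remains to show that the unit of the induced adjunction of $\infty$-categories~\cite[1.5.1]{Hinich16} is an equivalence. Call $B\in\Alg_\cQ$ \emph{good} if this holds at $B$. Since $G_0$ induces an equivalence of $\infty$-categories, Lemma~\ref{lem:realization} shows that $G$ preserves colimits of simplicial objects in the underlying $\infty$-categories. Hence $|B_\bullet|$ is good whenever each $B_j$ is good.

Suppose that $B$ is free on a set of simplices in positive levels. Choosing a vertex of each simplex gives an acyclic cofibration $\cQ(X)\to B$ with $X$ positive free, so $B$ is good. For general $B$, consider the functor sending an algebra to its sets of $k$-simplices in level $n$, for all $k\geq0$ and $n\geq1$. It has a left adjoint, and the associated comonad resolution $B_\bullet\to B$ consists of free algebras of the kind just considered. For each such $k$ and $n$, the resulting augmented simplicial set has an extra degeneracy. So $|B_\bullet|\to B$ is a weak equivalence in positive levels, hence a stable equivalence, and $B$ is good.
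\end{proof}

To handle free algebras we use J.~Smith's observation that symmetric groups act freely on smash powers of positive objects, compare~\cite[15.5]{MMSS}.

\begin{lem}\label{lem:orbits}
Let $G_0$ be as above and let $X$ be positive free. Let $Z$ be an $HR$-module with a $\Sigma_r$-action, and $Y$ a $\Lambda$-module with a $\Sigma_r$-action which is cofibrant as a complex of $R[\Sigma_r]$-modules. If $Z\wedge X^{\wedge r}\to G_0Y$ is an equivariant map and a weak equivalence, then $(Z\wedge X^{\wedge r})/\Sigma_r\to G_0(Y/\Sigma_r)$ is a weak equivalence.
\end{lem}
\begin{proof}
Write $X=HR\odot V$, so that $Z\wedge X^{\wedge r}=Z\odot V^{\odot r}$. Its value at $I$ is a wedge indexed by $r$-tuples of disjoint non-empty subsets of $I$, and $\Sigma_r$ permutes these freely. So the map from the homotopy orbits to the orbits is a level equivalence. Likewise $Y/\Sigma_r$ computes the homotopy orbits of $Y$, as can be checked in $\Ch_R$. Finally $G_0$ preserves homotopy orbits, since it preserves all weak equivalences and induces an equivalence of $\infty$-categories.
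\end{proof}

\subsection{Lifting the equivalence}
As $\HH$ is lax symmetric monoidal, $\HH\cP$ is an operad in $\Mod_{HR}$, and it acts on $\HH A$ for every $\cP$-algebra $A$.

\begin{thm}\label{thm:operads}
Let $\cP$ be an admissible $\Sigma$-cofibrant operad in $\Ch_R$, and $\cQ\to\HH\cP$ a map of operads which is a weak equivalence in each arity. Then $\HH\colon\Alg_\cP\to\Alg_\cQ$ is a right Quillen equivalence.
\end{thm}
\begin{proof}
We apply Proposition~\ref{prop:reduction} with $\Lambda=R$. Let $X$ be positive free and $C=\LL X$. Comparing right adjoints gives $F\cQ(X)=\cP(C)$. On the $r$th summand, the unit is induced on orbits by
\[\theta\colon\cQ(r)\wedge X^{\wedge r}\to\HH\cP(r)\wedge(\HH C)^{\wedge r}\to\HH(\cP(r)\otimes C^{\otimes r}).\]
The functor $\pi_*\HH\cong H_*$ preserves sums, and $\cP(r)\otimes C^{\otimes r}$ is cofibrant over $R[\Sigma_r]$. So by Lemma~\ref{lem:orbits} it suffices to show that $\theta$ is a weak equivalence.

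Let $Z\to\cQ(r)$ be a cofibrant replacement of the underlying module. Smashing with $X$ over $HR$ amounts to smashing with a cofibrant symmetric spectrum, so it preserves weak equivalences~\cite[5.3.10]{HSS}. We may therefore precompose $\theta$ with $Z\wedge X^{\wedge r}\to\cQ(r)\wedge X^{\wedge r}$. The composite is adjoint to
\[\LL(Z\wedge X^{\wedge r})\to\LL Z\otimes C^{\otimes r}\to\cP(r)\otimes C^{\otimes r}.\]
Both of these maps are weak equivalences by Theorem~\ref{thm:main}(i), and hence so is the adjoint.
\end{proof}

\begin{cor}\label{cor:asscom}
The functor $\HH$ is a right Quillen equivalence from DGAs over $R$ to $HR$-algebras. If $\QQ\subseteq R$, it is also a right Quillen equivalence from commutative DGAs over $R$ to commutative $HR$-algebras.
\end{cor}
\begin{proof}
The associative operad is $\Sigma$-cofibrant, and is admissible by~\cite[4.1]{SS00}. If $\QQ\subseteq R$, the commutative operad is $\Sigma$-cofibrant, and is admissible by~\cite[\S4]{Hinich97}. Apply the theorem to the maps $HR\wedge(\Sigma_r)_+\to\HH(R[\Sigma_r])$ and $HR\to\HH R$ induced by $\eta$.
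\end{proof}

\section{Commutative algebras over an arbitrary ring}\label{sec:einfty}
Applying $\HH$ to an $E_\infty$-algebra gives only an $E_\infty$-ring spectrum. In this section we twist $\HH$ so that the result is strictly commutative.

\subsection{\texorpdfstring{An $E_\infty$-operad}{An E-infinity operad}}
Let $\omega$ be a countably infinite set and $M$ the monoid of injections $\omega\to\omega$. Let $\cO$ be the operad in sets whose algebras are monoids with an action of $M$ by monoid endomorphisms, such that
\begin{equation}\label{eq:commute}
f(a)g(b)=g(b)f(a)\quad\text{whenever $f,g\in M$ have disjoint images.}\tag{$\star$}
\end{equation}
Explicitly, $\cO(r)$ consists of the words $f_1(t_{i_1})\cdots f_r(t_{i_r})$ in which each of the letters $t_1,\dots,t_r$ occurs once, modulo interchange of adjacent factors whose injections have disjoint images. Composition is by substitution, with $f\in M$ acting on each factor of a word. This is well defined since injections preserve disjointness. We have $\cO(0)=*$ and $\cO(1)=M$.

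The group $\Sigma_r$ acts freely on $\cO(r)$. Indeed, a permutation fixing an element preserves, for each $f\in M$, the set of letters to which $f$ is applied. Two such letters can never be interchanged, so the element determines a linear order on this set. The permutation preserves these orders and so is trivial.

\begin{defn}\label{defn:E}
Let $\cE(r)$ be the normalized $R$-linear chain complex of $E\cO(r)$. As $E$ preserves products, the shuffle map makes $\cE$ an operad in $\Ch_R$.
\end{defn}

Each $\cE(r)$ is a free $R[\Sigma_r]$-resolution of $R$, and $\cE(0)=R$. Thus $\cE$ is a $\Sigma$-cofibrant $E_\infty$-operad. Its part of degree zero is $R[\cO]$. So an $\cE$-algebra is in particular a DGA on which $M$ acts by DGA endomorphisms, and~\eqref{eq:commute} holds with the Koszul sign.

\begin{prop}\label{prop:admissible}
The operad $\cE$ is admissible.
\end{prop}
\begin{proof}
Filtered colimits of algebras are formed in $\Ch_R$. So by Kan's lifting theorem~\cite[11.3.2]{Hirschhorn}, it suffices to show that $A\to A\sqcup\cE(D)$ is a quasi-isomorphism for every algebra $A$ and every two-term complex $D=(R\xrightarrow{1}R)$. This coproduct is the reflexive coequalizer of $\cE(\cE(A)\oplus D)\rightrightarrows\cE(A\oplus D)$. Sorting by the number of factors from $D$ gives
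\[A\sqcup\cE(D)=\bigoplus_{n\geq0}\cE_A(n)\otimes_{\Sigma_n}D^{\otimes n}.\]
Here $\cE_A$ is the enveloping operad, see~\cite[\S4.1]{Fresse}. That is, $\cE_A(n)$ is the coequalizer of
\[\bigoplus_k\cE(n+k)\otimes_{\Sigma_k}\cE(A)^{\otimes k}\rightrightarrows\bigoplus_k\cE(n+k)\otimes_{\Sigma_k}A^{\otimes k},\]
where one map uses the action on $A$ and the other composes operations into the last $k$ inputs. In particular $\cE_A(0)=A$.

Let $\rho\colon\cO(n+k)\to\cO(n)$ delete the last $k$ letters. Ignoring differentials, grade both sides by the set $\cO(n)$, giving the grade $\rho(o_0)$ to a tensor whose first factor is the simplex $(o_0,\dots,o_p)$. The value of $\rho$ is unchanged by permuting the last $k$ inputs, or by composing operations into them. Also, the initial vertex of each simplex in a shuffle product is the tuple of initial vertices of the factors. So the grading is well defined and both maps preserve it. It therefore passes to $\cE_A(n)$.

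Since $\Sigma_n$ permutes the grades freely, each chain degree $\cE_A(n)_p$ is an induced module $V_p\otimes R[\Sigma_n]$. For $n\geq1$, the complex $\cE_A(n)_p\otimes_{\Sigma_n}D^{\otimes n}\cong V_p\otimes D^{\otimes n}$ is then contractible. Thus $\cE_A(n)\otimes_{\Sigma_n}D^{\otimes n}$ is the total complex of a double complex whose columns are exact and lie in a fixed finite range of degrees. Hence it is acyclic.
\end{proof}

\subsection{Strictification}
From now on let $\Lambda=\cE(1)$. The augmentation $\varepsilon\colon\Lambda\to R$ is a quasi-isomorphism of DGAs. The monoid $M$ acts on each $\Lambda$-module, and acts as the identity on its homology.

\begin{defn}
For a $\Lambda$-module $A$, let $\Psi A$ be the $\cI$-complex for which $(\Psi A)(I)$ consists in each degree of the $M$-equivariant functions
\[a\colon\Inj(I\times\omega,\omega)\to A.\]
Here $\Inj$ denotes the set of injections, on which $M$ acts by postcomposition, and an injection $I\to J$ acts through restriction along $I\times\omega\to J\times\omega$. Put $\HH_\Lambda A=(\Gamma\Psi A)^E$.
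\end{defn}

We have $(\Psi A)(\emptyset)=A^M$. If $I\neq\emptyset$, then $\Inj(I\times\omega,\omega)$ is a free $M$-set on any one bijection. Fix such a bijection for each $I=\{1,\dots,n\}$ with $n\geq1$. Evaluation gives isomorphisms
\begin{equation}\label{eq:untwist}
(\Psi A)_n\cong A\quad\text{and}\quad(\HH_\Lambda A)_n\cong(\HH A)_n\qquad(n\geq1),\tag{$\dagger$}
\end{equation}
which are natural in $A$, though not $\Sigma_n$-equivariant.

\begin{lem}\label{lem:twisted}
The functor $\HH_\Lambda\colon\Mod_\Lambda\to\Mod_{HR}^{\pf}$ is a right Quillen equivalence, and $\pi_*\HH_\Lambda A\cong H_*A$.
\end{lem}
\begin{proof}
The functor is accessible and preserves limits, so it has a left adjoint. Under~\eqref{eq:untwist}, the map $(\Psi A)_n\to(\Psi A)_{n+1}$ is the action of an element of $M$, so it is a quasi-isomorphism for $n\geq1$. Corollary~\ref{cor:omega} computes the homotopy groups, and Proposition~\ref{prop:gamma}(ii) and Lemma~\ref{lem:E} then show that $\HH_\Lambda$ is right Quillen. If $M$ acts trivially on $A$, then the equivariant functions are the constant ones. So $\HH_\Lambda\varepsilon^*\cong\HH$. Both $\varepsilon^*$ and $\HH$ are right Quillen equivalences, and hence so is $\HH_\Lambda$.
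\end{proof}

\begin{prop}\label{prop:strict}
For an $\cE$-algebra $A$, the $\cI$-complex $\Psi A$ is naturally a commutative monoid.
\end{prop}
\begin{proof}
Let $a\in(\Psi A)(I)$ and $b\in(\Psi A)(J)$. For an injection $\phi\colon(I\sqcup J)\times\omega\to\omega$ with restrictions $\phi_I$ and $\phi_J$, define
\[(a\cdot b)(\phi)=\begin{cases}(-1)^{|a||b|}\,b(\phi_J)\,a(\phi_I)&\text{if $I\neq\emptyset$ and $J=\emptyset$,}\\ a(\phi_I)\,b(\phi_J)&\text{otherwise.}\end{cases}\]
This function is equivariant because $M$ acts by DGA endomorphisms. The product is a chain map, is natural for bijections of $I$ and $J$, and has unit $1\in A^M$.

If $I\neq\emptyset$, then $a(\phi_I)$ lies in $f(A)$ for some $f\in M$ with the same image as $\phi_I$. If $I=\emptyset$, then it lies in $f(A)$ for every $f\in M$. Now consider a product of two or three elements, evaluated at some $\phi$. By~\eqref{eq:commute}, two of the resulting factors commute up to the Koszul sign if their indexing sets are both non-empty or both empty. They also commute if just one of the two sets is empty and the third factor has a non-empty indexing set $K$, since we may then choose $f$ with image inside that of $\phi_K$.

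So, unless exactly one indexing set is non-empty, all the factors commute, and the product is independent of order and bracketing up to the Koszul sign. If exactly one is non-empty, our definition places that factor last whatever the order and bracketing, and the other factors commute with each other. Hence the product is associative and commutative.

The constant functions with value $1$ give a map of commutative monoids $\ul R\to\Psi A$ in symmetric sequences. The resulting $\ul R$-module structure is the given $\cI$-complex structure.
\end{proof}

Since $\Gamma$ and $(-)^E$ are lax symmetric monoidal, $\HH_\Lambda$ lifts to a functor $\GG$ from $\cE$-algebras to commutative $HR$-algebras. On commutative DGAs it agrees with $\HH$.

\begin{thm}\label{thm:einfty}
For every commutative ring $R$, the functor $\GG$ is a right Quillen equivalence from $\cE$-algebras in $\Ch_R$ to commutative $HR$-algebras.
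\end{thm}
\begin{proof}
By Proposition~\ref{prop:admissible} and Lemma~\ref{lem:twisted}, we may apply Proposition~\ref{prop:reduction}. Write $F$ for the left adjoint of $\GG$, and $\PP X=\bigvee_rX^{\wedge r}/\Sigma_r$ for the free commutative algebra.

For a $\Lambda$-module $Y$ and $n\geq1$, a vertex $y$ of $(\HH_\Lambda Y)_n$ has a class $[y]\in H_{-n}Y$. To obtain it, evaluate $y$ at any vertex of $E_n$, write the result as $a\otimes u^{\otimes n}$, and take the homology class of any value of $a$. We make two observations.
\begin{itemize}
\item[(a)] By Proposition~\ref{prop:gamma}(i), a map $X_S\to\HH_\Lambda Y$ is a weak equivalence if and only if the classes of the images of the $x_s$ form an $R$-basis of $H_*Y$.
\item[(b)] If $Y$ is an $\cE$-algebra, then $[yy']=\pm[y][y']$, by the formula in Proposition~\ref{prop:strict}.
\end{itemize}

Let $X=X_S$ be positive free and $C=\LL X$. The complex $C$ is cofibrant. By (a) and Theorem~\ref{thm:main}, $H_*C$ is free on the classes $c_s$ of the images of the $x_s$ under $X\to\HH C$. An algebra map $\PP X\to\GG A$ is a family of vertices of the $(\HH_\Lambda A)_{n_s}$. By~\eqref{eq:untwist}, this is the same as a chain map $C\to A$. Hence $F\PP X\cong\cE(C)$, naturally for maps of indexing sets which preserve the levels $n_s$.

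The unit $\PP X\to\GG\cE(C)$ is multiplicative and takes the generators into $\HH_\Lambda(\cE(1)\otimes C)$. So it restricts to maps
\[\lambda_r\colon X^{\wedge r}/\Sigma_r\to\HH_\Lambda\bigl(\cE(r)\otimes_{\Sigma_r}C^{\otimes r}\bigr).\]
As $\pi_*\HH_\Lambda$ preserves sums, it suffices to show that each $\lambda_r$ is a weak equivalence. The map $\lambda_0$ is $\eta\colon HR\to\HH R$, so let $r\geq1$.

Consider the unit $\PP(X^{\vee r})\to\GG\cE(C^{\oplus r})$ for the indexing set $S\times\{1,\dots,r\}$. On the summands in which each of the $r$ copies occurs exactly once, it restricts to a map
\[\theta\colon X^{\wedge r}\to\HH_\Lambda\bigl(\cE(r)\otimes C^{\otimes r}\bigr).\]
Naturality for permutations of the copies shows that $\theta$ is equivariant. Naturality for the projection to $S$ shows that $\theta$ induces $\lambda_r$ on orbits.

The module $X^{\wedge r}$ is positive free on the vertices $x_{s_1}\wedge\cdots\wedge x_{s_r}$. By (b), their images under $\theta$ have classes
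\[\pm[t_1\cdots t_r]\otimes c_{s_1}\otimes\cdots\otimes c_{s_r}.\]
The word $t_1\cdots t_r$ generates $H_*\cE(r)=R$. The complexes $\cE(r)$ and $C$ are cofibrant with free homology, so they are homotopy equivalent to their homology. The displayed classes therefore form a basis. By (a), $\theta$ is a weak equivalence, and by Lemma~\ref{lem:orbits} so is $\lambda_r$.
\end{proof}

\begin{rem}
The construction depends on the choice of $\cE$, and we do not claim a single Quillen equivalence for every $E_\infty$-operad. The words in which all injections are the identity give an inclusion of the Barratt--Eccles operad~\cite{BF} into $\cE$. This is a weak equivalence of admissible $\Sigma$-cofibrant operads, and so induces a Quillen equivalence~\cite[12.5.A]{Fresse}. Algebras over the Barratt--Eccles operad are thus two steps away from commutative $HR$-algebras.
\end{rem}

\section{A single symmetric monoidal equivalence for modules}\label{sec:modules}
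We finish by applying Lemma~\ref{lem:criterion} to modules. For a DGA $A$, we give $\Mod_A$ the projective model structure.

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
For an $A$-module $Y$, the spectrum $\HH Y$ is an $\HH A$-module and hence a $B$-module. Limits, colimits, fibrations and weak equivalences of modules are all determined in the underlying categories. So by Theorem~\ref{thm:main}(i) and the adjoint functor theorem, $\HH\colon\Mod_A\to\Mod_B^{\pf}$ is right Quillen.

The composite $\HH Y\wedge\HH Y'\to\HH(Y\otimes Y')\to\HH(Y\otimes_AY')$ coequalizes the two actions of $B$. The induced maps
\[\HH Y\wedge_B\HH Y'\to\HH(Y\otimes_AY')\]
make this functor lax symmetric monoidal, and its unit map is the given weak equivalence $B\to\HH A$. Restriction along $R\to A$ and $HR\to B$ identifies the map $[A,Y]_A\to[B,\HH Y]_B$ with the map $[R,Y]_R\to[HR,\HH Y]_{HR}$. The latter was shown to be bijective in the proof of Theorem~\ref{thm:main}. So Lemma~\ref{lem:criterion} applies.

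Suppose that $\QQ\subseteq R$, and let $F$ be the left adjoint on commutative algebras from Corollary~\ref{cor:asscom}. All commutative DGAs are fibrant, so the unit $B\to\HH FB$ is a weak equivalence whenever $B$ is cofibrant.
\end{proof}

\begin{cor}
Let $\QQ\subseteq R$, and let $cB\to B$ be a cofibrant replacement of any commutative $HR$-algebra. There is a zig-zag of two weak symmetric monoidal Quillen equivalences, with left adjoints
\[\Mod_B^{\fl}\longleftarrow\Mod_{cB}^{\pf}\longrightarrow\Mod_{FcB},\]
where $FcB$ is a commutative DGA.
\end{cor}
\begin{proof}
The right-hand functor is given by Theorem~\ref{thm:modules}. The left-hand functor is extension of scalars, which is strong symmetric monoidal. It is a Quillen equivalence by Proposition~\ref{prop:flat}(i), together with the fact that extension of scalars along a weak equivalence is a Quillen equivalence~\cite[3.3.9]{PS}.
\end{proof}

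\end{document}
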